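# Catastrophic backtracking can be removed in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backtracking regular expression engines can take exponential time. We show that every regular expression can be rewritten, in polynomial time, into an equivalent expression with lookaheads on which an unmodified backtracking engine runs in time linear in the input. The previously known general rewriting has doubly exponential size. Lookahead is essential: without it, doubly exponential size is necessary even to obtain subexponential matching time. We also show that deciding whether an expression has exponential backtracking is PSPACE-complete. So, unless P = PSPACE, catastrophic backtracking is easier to remove than to detect.

## 1. Introduction

Berglund, Drewes and van der Merwe [1] formalized backtracking matching using prioritized automata (pNFA). An expression has *exponential backtracking* if its worst-case matching time on inputs of length at most $n$ is $2^{\Omega(n)}$. They decided this property in EXPTIME and left its exact complexity open. Their motivation was denial of service, which raises a more basic question: can a vulnerable expression always be replaced by a safe one of reasonable size?

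Call an expression *classical* if it uses only union, concatenation and star. Let $m$ bound both its size and the size of the alphabet.

### Previous results

* **Detection.** Further analyses appear in [2, 3, 4]. In particular, Weideman et al. [4] reduce matching time to the ambiguity of an exponentially larger automaton.
* **Changing the engine.** Memoization or automaton simulation gives linear time [5, 6, 7, 8]. This does not help a user who must work with a given engine.
* **Rewriting.** Determinization followed by state elimination gives an equivalent unambiguous expression [9], which is matched in linear time; see [10] on removing ambiguity for this purpose. Its size is $2^{2^{O(m)}}$. We know of no better general bound, with or without lookahead. Repair tools [11, 12] work from examples or local patterns and do not guarantee equivalence in general.
* **Lower bounds.** Leung's theorem on polynomially ambiguous automata [13] implies a $2^{\Omega(m)}$ bound for classical rewritings. Doubly exponential bounds are known for other tasks, such as complementation [14].

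### New results

**Theorem 1.** A polynomial-time algorithm turns every classical expression $E$ into an equivalent expression $R$ with negative lookaheads, such that backtracking matching of $R$ takes at most $2^{\mathrm{poly}(m)}(n+1)$ steps on every input of length $n$. The bound holds without memoization and for every order of trying alternatives.

**Theorem 2.** For every $k\ge1$ there is a classical expression $E_k$ of size $O(k)$, over four letters, such that every equivalent classical expression of size less than $2^{2^k/(12k)}$ has exponential backtracking. The same size bound holds for equivalent unambiguous or polynomially ambiguous expressions.

Thus the doubly exponential cost of the classical method is unavoidable, and lookahead removes both exponentials.

**Theorem 3.** Deciding exponential backtracking is PSPACE-complete, for classical expressions and for pNFA. It remains hard under the promise that the matching time is either linear or exponential.

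Theorems 1 and 2 are the main contributions. Theorem 3 settles the question of [1] by standard methods.

Theorem 1 preserves the accepted language; capture groups are not considered. It is an asymptotic result, and the construction is not practical as it stands. Section 8 shows that making the factor $2^{\mathrm{poly}(m)}$ polynomial would require a breakthrough on directed reachability.

The proof of Theorem 1 has three steps.

1. We simulate an NFA by a small recursive program that visits each position a bounded number of times, although it stores no results (Section 3).
2. We cut the input into blocks that lookaheads can recognize (Section 4).
3. Expressions cannot share subroutines, so we store the program counter in the engine's *distance to the next block boundary* (Section 5).

## 2. Preliminaries

An input $w=w_0\cdots w_{n-1}$ has positions $0,\dots,n$, and $w[i,j)=w_i\cdots w_{j-1}$. *Running* an expression at position $i$ returns a list of positions, possibly with repetitions.

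* $\emptyset$ returns nothing, $\varepsilon$ returns $i$, and a letter $\sigma$ returns $i+1$ if $w_i=\sigma$.
* $X|Y$ runs both operands at $i$ and returns their results.
* $XY$ runs $X$ at $i$, runs $Y$ at each returned position, and returns the results of $Y$.
* $X^*$ returns $i$. It also runs $X$ at $i$, runs $X^*$ at each returned position $j>i$, and returns those results.
* The negative lookahead $(?!X)$ runs $X$ at $i$, and returns $i$ if $X$ returned nothing.

The input is accepted if running the expression at $0$ returns $n$. The *cost* is the total number of recursive runs.

A backtracking engine performs this search depth first and stops at the first success, also inside lookaheads. Its time on $R$ is therefore $O(|R|\cdot\text{cost})$, whatever its priorities. Our upper bound is on the full cost. In our construction no starred subexpression can match the empty word, so conventions about empty iterations are irrelevant.

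**Tests.** A *test* returns at most one position, namely its starting position. It *holds* if it returns that position. Write
$$\neg X=(?!X),\qquad \langle X\rangle=\neg\neg X,\qquad X\wedge Y=XY,\qquad X\vee Y=\neg(\neg X\,\neg Y).$$
A Boolean formula in tests is thus a test of proportional size. It runs each leaf at most once, and $X\wedge Y$ runs $Y$ only if $X$ holds. We write $\Sigma$ for the union of all letters and put $\mathrm{End}=\neg\Sigma$. Powers such as $\Sigma^k$ are written out.

**Position automata.** The position automaton of a classical expression has an initial state $0$ and one state for each occurrence of a letter. There is a transition $p\to q$, labelled by the letter of $q$, if $q$ can be read immediately after $p$ (or first, when $p=0$).

For Theorem 1 we put $E$ in star normal form [15]. This takes linear time and ensures that no body of a star matches $\varepsilon$. We then eliminate $\emptyset$, the empty language being trivial. Let $h\le m+1$ be the number of states.

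**Lemma 4.** For all states $p,q$ one can construct in polynomial time a classical expression $E_{pq}$ for the labels of the paths from $p$ to $q$. If it is allowed to read only $\ell$ letters, its cost is $2^{\mathrm{poly}(m,\ell)}$.

*Proof.* Within a subexpression, let Pre describe the words read from its start through $q$. Let Suf describe those read after $p$ up to its end, and Mid those read after $p$ through $q$. Each is $\emptyset$ if a required occurrence is absent. For a single occurrence, Pre is its letter, Suf is $\varepsilon$, and Mid is $\emptyset$. All three distribute over union, and
$$\begin{aligned}
\mathrm{Pre}(XY)&=\mathrm{Pre}(X)\mid X\,\mathrm{Pre}(Y), & \mathrm{Pre}(X^*)&=X^*\mathrm{Pre}(X),\\
\mathrm{Suf}(XY)&=\mathrm{Suf}(X)\,Y\mid \mathrm{Suf}(Y), & \mathrm{Suf}(X^*)&=\mathrm{Suf}(X)X^*,\\
\mathrm{Mid}(XY)&=\mathrm{Mid}(X)\mid\mathrm{Mid}(Y)\mid\mathrm{Suf}(X)\mathrm{Pre}(Y), & \mathrm{Mid}(X^*)&=\mathrm{Mid}(X)\mid\mathrm{Suf}(X)X^*\mathrm{Pre}(X).
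\end{aligned}$$
After dropping empty terms, the sizes are $O(m^3)$. Take $E_{0q}=\mathrm{Pre}(E)$ and $E_{pq}=\mathrm{Mid}(E)$ for $p\neq0$, adding $\varepsilon$ when $p=q$.

No star body matches $\varepsilon$. Hence each branch of the search makes $O(m^3)$ binary choices between consecutive letters, which gives the cost bound. ∎

## 3. Boolean matrix products with bounded recomputation

A *program* works on sites $1,\dots,t$, each carrying some input bits. It consists of finitely many *nodes*. Each node $v$ defines a Boolean value $v(i)$ at each site by one of four rules:

* **input:** $v(i)$ is a specified input bit of site $i$, or the constant true;
* **or:** $v(i)=x(i)\vee y(i)$;
* **guard:** $v(i)=\neg g(i)\wedge x(i)$;
* **next:** $v(i)=x(i+1)$ if $i<t$, and false otherwise.

In the graph of references between nodes, every cycle must contain a next edge. No cycle may contain a *guard edge* $v\to g$.

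Values are computed by plain recursion, without storing results. Both operands of an or-node are evaluated. At a guard node, $x$ is evaluated only if $g$ is false. The *load* of a computation is the largest number of node evaluations at a single site.

These rules express Boolean circuits over previously defined nodes, at a cost exponential in the size of the circuit. They also express "if $g$ then $x$ else $y$", which evaluates $g$ twice and exactly one of $x,y$. Here $x$ and $y$ may be recursive references.

**Proposition 5.** Suppose site $i$ carries an $h\times h$ Boolean matrix $M_i$ and a bit saying whether $i=t$. In time $\mathrm{poly}(h)$ one can construct a program with nodes $\mathrm{out}_p$ such that $\mathrm{out}_p(1)$ is entry $p$ of $M_1\cdots M_t\mathbf 1$. Its load is $2^{\mathrm{poly}(h)}$, independently of $t$.

Here products are Boolean and $\mathbf 1$ is the all-ones column. The proof decomposes the product in levels, in the spirit of Simon's factorization forests [16], but uses only $h$ levels.

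*Proof.* Call an $r\times r$ matrix $M$ *full* if there is a permutation $\pi$ with $M[p,\pi(p)]=1$ for all $p$. Otherwise call it *deficient*.

By König's theorem, the ones of a deficient matrix are covered by $r-1$ rows and columns in total. So for $r\ge2$ it factors as $M=UV$ with inner dimension $r-1$. Fix a polynomial-time matching algorithm that returns either $\pi$ or $(U,V)$. Its output is computed by circuits of polynomial size.

**Reducing the dimension.** Put $M^h_i=M_i$. Suppose the $r\times r$ matrices $M^r_i$ are defined, with $r\geq2$. Write $\pi_i$ or $(U_i,V_i)$ for the algorithm's output on $M^r_i$. Let $H^r_{t+1}$ be the all-ones $r\times(r-1)$ matrix, and define
$$\begin{array}{lll}
H^r_i=M^r_iH^r_{i+1}, & M^{r-1}_i=I & \text{if } M^r_i \text{ is full},\\[2pt]
H^r_i=U_i, & M^{r-1}_i=V_iH^r_{i+1} & \text{if } M^r_i \text{ is deficient}.
\end{array}\tag{1}$$

Let $x^r_i=M^r_i\cdots M^r_t\mathbf 1$. Then $x^r_i=H^r_ix^{r-1}_i$, by downward induction on $i$. The case $i=t+1$ and the full case are immediate. In the deficient case,
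$$x^r_i=U_iV_iH^r_{i+1}x^{r-1}_{i+1}=U_ix^{r-1}_i.$$
Consequently
$$M_1\cdots M_t\mathbf 1=H^h_1H^{h-1}_1\cdots H^2_1\,x^1_1.\tag{2}$$
The scalar $x^1_1$ is the conjunction of all the $M^1_i$, and a single scan computes it.

**Computing $H^r$.** Direct recursion on (1) would branch at every full site. We use different rules. Fix $r$ and a column $q$, and let "deficient" refer to $M^r_i$. For rows $p,p'$ and $1\le k<r$, define
$$\begin{aligned}
\mathrm{Stay}_p(i)={}&\text{if deficient then } U_i[p,q]\text{ else }\mathrm{Stay}_{\pi_i(p)}(i+1),\\
\mathrm{Jump}^k_{p,p'}(i)={}&\text{if deficient then false}\\
&\text{else if } M^r_i[p,\pi_i(p')]\text{ then }\mathrm{Reach}^{k-1}_{\pi_i(p')}(i+1)\\
&\text{else }\mathrm{Jump}^k_{\pi_i(p),\pi_i(p')}(i+1),\\
\mathrm{Reach}^k_p(i)={}&\mathrm{Stay}_p(i)\vee\bigvee_{p'\ne p}\mathrm{Jump}^k_{p,p'}(i),
\end{aligned}$$
with $\mathrm{Reach}^0_p=\mathrm{Stay}_p$. Subscripts depending on $\pi_i$ are selected by chains of conditionals. References to site $t+1$ are replaced by true, using the last-site bit.

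We claim that $\mathrm{Reach}^{r-1}_p(i)=H^r_i[p,q]$. If no site from $i$ onward is deficient, both sides are true, since a full matrix has no zero row.

Otherwise let $j\geq i$ be the first deficient site, so that $H^r_i=M^r_i\cdots M^r_{j-1}U_j$. Consider the layered graph of $M^r_i,\dots,M^r_{j-1}$. The permutations partition its vertices into $r$ paths, which we call *tracks*.

If a path first changes from one track to another, it can instead take the earliest edge between those tracks and continue along the second one. By induction on $k$, therefore, $\mathrm{Reach}^k_p(i)$ holds exactly when some path from $p$, with at most $k$ changes of track, ends in a row $p''$ with $U_j[p'',q]=1$. A path that returns to a track could have stayed on it, so $r-1$ changes suffice. This proves the claim.

The program computes $H^r$ by these rules, $M^{r-1}$ by the conditional in (1), and its outputs by a circuit for (2). It has polynomially many nodes. Cycles arise only from scans, and the conditions in a scan do not depend on that scan. So the restrictions on cycles hold.

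**Bounding the load.** Call an evaluation of an entry of $M^r_i$ an *$r$-query at $i$*, and for now count it as one step.

An evaluation of $\mathrm{Reach}^{r-1}_p$ starts $r^{O(r)}$ scans of type Stay or Jump. Indeed, a scan starts new ones only when it ends, and $k$ then decreases. Each scan visits a site at most once, spends $2^{\mathrm{poly}(h)}$ steps there, and never passes a deficient site.

Hence there is $C=2^{\mathrm{poly}(h)}$ such that an $(r-1)$-query at $i$ makes at most $C$ steps at each site of an interval $J_i$, and none elsewhere. If $M^r_i$ is full, then $J_i=\{i\}$. Otherwise $J_i$ extends from $i$ to the next deficient site, or to $t$ if there is none. *Every site lies in at most two of these intervals.*

Increase $C$ so that the evaluation of (2) directly makes at most $C$ steps at each site. If $c_r$ is the largest number of $r$-queries at one site, then
$$c_1\le C,\qquad c_r\le 2Cc_{r-1}+C.$$
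So $c_r\le(3C)^r$, and the load is at most $C+2C\sum_r c_r=2^{\mathrm{poly}(h)}$. ∎

## 4. Cutting the input into blocks

We need well-separated markers that lookahead can recognize. A long periodic stretch contains no locally distinguishable positions, so such stretches must be allowed to have no markers. The next lemma is a form of locally consistent parsing, based on deterministic symmetry breaking [17]. We need it with small formulas that look only to the right.

**Lemma 6.** Given $L\ge 1$, one can construct in time $\mathrm{poly}(L,|\Sigma|)$ a polynomially bounded number $B>2L$ and a test Mark of polynomial cost. On every input, the positions where Mark holds, called *markers*, have these properties.

(a) Markers are less than $n$, and distinct markers are at least $L$ apart.

(b) If $x+B\le b\le n$ and $[x,b)$ contains no marker, then the least period of $w[x,x+2L+1)$ is at most $L$ and is a period of $w[x,b-B)$.

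*Proof.* Pad $w$ on the right with infinitely many blanks, and let $W_x=w[x,x+2L+1)$. Call $x$ *periodic* if $W_x$ has a period at most $L$, and *aperiodic* otherwise.

**Colours.** Read $W_x$ as an integer in base $\gamma=|\Sigma|+1$, with the blank as digit $0$. If $x$ is aperiodic, then $W_x\ne W_{x+d}$ for $1\le d\le L$. So
$$\prod_{d=1}^L(W_x-W_{x+d})$$
is nonzero, and its absolute value is less than $\gamma^{L(2L+1)}$. One of the first $\gamma L(2L+1)$ primes does not divide it. Let $p$ be the least such prime, and give $x$ the *colour* $(p,\,W_x\bmod p)$.

Aperiodic positions at distance between $1$ and $L$ have different colours. The number $\chi$ of possible colours is polynomial. Order them lexicographically.

**Markers.** Declare $j$ a marker if either

1. $j+L$ is aperiodic and has a smaller colour than every other aperiodic position in $[j,j+2L]$; or
2. $j$ is aperiodic and $(j,j+2L]$ contains no aperiodic position.

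This is a Boolean function of polynomially many letter tests $\langle\Sigma^k\sigma\rangle$. A condition $W_{j+i}\equiv c\pmod p$ is a symmetric function of polynomially many such tests, each repeated according to its weight modulo $p$. Symmetric functions have polynomial-size formulas, constructible by carry-save addition [18]. The rest of the definition is a bounded-depth, polynomial-size combination of these conditions and letter tests. This gives Mark.

**Proof of (a).** Positions from $n$ onward are periodic, so markers are less than $n$. Suppose $j<j'<j+L$ are markers.

* If $j$ has type 2, then $j'$ or $j'+L$ is an aperiodic position in $(j,j+2L]$.
* If $j$ has type 1 and $j'$ has type 2, then $j+L$ is an aperiodic position in $(j',j'+2L]$.
* If both have type 1, then each of $j+L$ and $j'+L$ has a smaller colour than the other.

Each case is a contradiction.

**Proof of (b).** Put $B=(2\chi+4)L$, and suppose $y\in[x,b-B]$ is aperiodic. There is no type 2 marker in $[y,b)$, so each aperiodic position there is followed by another within distance $2L$. Hence some $z\in[y+(\chi+1)L,\ y+(\chi+3)L]$ is aperiodic.

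Starting at $z$, move to an aperiodic position of smaller colour within distance $L$, as long as this is possible. After fewer than $\chi$ moves we stop at some $z'\in[y+2L,\ y+(2\chi+2)L]$. Then $z'-L$ is a type 1 marker in $[x,b)$, a contradiction. So every position in $[x,b-B]$ is periodic.

Finally, suppose $W_y$ has period $d\le L$ and $W_{y+1}$ has period $d'\le L$. For $z=y+2L+1$ we get
$$w_z=w_{z-d'}=w_{z-d'-d}=w_{z-d}.$$
So $W_{y+1}$ also has period $d$. The least period of $W_x$ therefore propagates through the whole stretch. ∎

A *cut* is a marker or the position $n$. Let $0=a_0<a_1<\dots<a_s=n$ list $0$ and the positive cuts. The words $w[a_i,a_{i+1})$ are the *blocks*.

Let $\delta(x)$ be the distance from $x$ to the first cut at or after $x$. For polynomially bounded $e$, the condition $\delta(x)=e$ is a test $D_e$ of polynomial size and cost. It is a Boolean combination of the tests $\langle\Sigma^k(\mathrm{Mark}\vee\mathrm{End})\rangle$ for $k\le e$. Define
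$$\mathrm{Go}_{e,k}=\big((\neg D_e\,\Sigma)^k\big)^*D_e,\qquad \mathrm{Go}_e=\mathrm{Go}_{e,1}.$$
Suppose $\delta(x)\ge e$, and let $b=x+\delta(x)$. Run at $x$, the expression $\mathrm{Go}_{e,k}$ returns $b-e$ once if $k$ divides $\delta(x)-e$, and returns nothing otherwise. Its cost is a polynomial times $\delta(x)+1$.

**Lemma 7.** For states $p,q$ one can construct in time $\mathrm{poly}(m,L)$ a test $\mathrm{Blk}_{pq}$ that fails at $n$. At $a_i<n$, it holds exactly when the position automaton has a path from $p$ to $q$ on $w[a_i,a_{i+1})$. Its cost there is $2^{\mathrm{poly}(m,L)}(a_{i+1}-a_i)$.

*Proof.* We construct a test $\mathrm{Rest}_{pq}$ that, at $x$, checks for such a path on $w[x,b)$, where $b=x+\delta(x)$. Then $\mathrm{Blk}_{pq}$ is the disjunction of $\langle\sigma\,\mathrm{Rest}_{p'q}\rangle$ over all transitions $p\xrightarrow{\sigma}p'$.

Put $B'=B+(2h^2+1)L$. Let $E^e_{pq}$ be $E_{pq}$ with every letter $\sigma$ replaced by $\neg D_e\,\sigma$, and put
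$$\mathrm{Path}^e_{pq}=\langle E^e_{pq}D_e\rangle.$$
At a position $y\in[x,b]$ with $e\le b-y\le B'$, this test checks for a path from $p$ to $q$ on $w[y,b-e)$. It cannot consume letters beyond $b-e$, so its cost is $2^{\mathrm{poly}(m,L)}$ by Lemma 4.

The test Rest first checks whether $\delta(x)\le B'$. If so, it runs $\mathrm{Path}^0_{pq}$.

Otherwise let $d\le L$ be the period from Lemma 6(b), which letter tests determine. Write $\delta(x)=Nd+e$ with $B\le e<B+d$. The value $e$ is the unique one in this range for which $\langle\mathrm{Go}_{e,d}\rangle$ holds. We take a disjunction over the polynomially many pairs $(d,e)$, each guarded by these checks.

Now $w[x,b)=u^Nv$ with $|u|=d$, $|v|=e$ and $N\ge2h^2$. Let $A$ and $Y$ be the Boolean transition matrices of $u$ and $v$. The following tests are available at $x$:

| Condition | Test |
|---|---|
| $Y[p,q]=1$ | $\langle\mathrm{Go}_e\,\mathrm{Path}^0_{pq}\rangle$ |
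| $A^k[p,q]=1$, for $k\le h^2$ | $\langle\mathrm{Go}_{e+kd}\,\mathrm{Path}^e_{pq}\rangle$ |
| $N\equiv k\pmod\ell$, for $k\le2h^2$ and $1\le\ell\le h$ | $\langle\mathrm{Go}_{e+kd,\ \ell d}\rangle$ |

All offsets are at most $B'$, so each test costs $2^{\mathrm{poly}(m,L)}\delta(x)$.

As in Chrobak's analysis of unary automata [19], $A^N[p,q]=1$ if and only if there are a state $c$ and numbers $1\le\ell\le h$ and $0\le k_1,k_2<h^2$ with
$$A^{k_1}[p,c]=A^{\ell}[c,c]=A^{k_2}[c,q]=1,\qquad N\equiv k_1+k_2\pmod\ell.$$
For sufficiency, repeat the cycle at $c$. For necessity, a walk of length $N$ contains a cycle of length $\ell\le h$ through some state $c$. The parts before and after $c$ can each be shortened to length less than $h\ell$, preserving length modulo $\ell$: delete the segment between any two equal pairs (state, length modulo $\ell$).

Thus $(A^NY)[p,q]$ is a polynomial-size formula in the tests of the table. ∎

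## 5. Proof of Theorem 1

Take the program of Proposition 5, and let $L$ be its number of nodes. Apply Section 4 with this $L$. There is no circularity, because $L$ depends only on $h$.

The expression $\mathrm{Next}=\Sigma\,\mathrm{Go}_0$ moves from $a_i<n$ to $a_{i+1}$. Put $\mathrm{Last}=\langle\mathrm{Next}\ \mathrm{End}\rangle$.

The sites of the program will be $a_2,\dots,a_{s-1}$. The first two blocks are treated separately below. Entry $(p,q)$ of a site's matrix is given by $\mathrm{Blk}_{pq}$ if $q$ is final, and by $\mathrm{Blk}_{pq}\wedge\neg\mathrm{Last}$ otherwise. The last-site bit is Last. Then $\mathrm{out}_q$, evaluated at $a_2$, says that $w[a_2,n)$ is accepted from state $q$.

**Addresses.** Number the nodes $1,\dots,L$ so that every reference within a site goes to a smaller number. This is possible because every cycle contains a next edge.

The *address* of node $v$ at site $a_i$ is the position $a_i-v$. Both $a_{i-1}$ and $a_i$ are markers, so the address lies in $[a_{i-1},a_i)$. Put
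$$\mathrm{At}_v=\langle\Sigma^v\,\mathrm{Mark}\rangle,\qquad \mathrm{Enter}_v=(\neg\mathrm{At}_v\,\Sigma)^*\mathrm{At}_v.$$
By Lemma 6(a), at an address of $v$ the test $\mathrm{At}_v$ holds and no other $\mathrm{At}_{v'}$ does. Run at a marker $a_i$, the expression $\mathrm{Enter}_v$ returns $a_{i+1}-v$ once if $a_{i+1}<n$, and returns nothing otherwise. Its cost is a polynomial times $a_{i+1}-a_i$.

**An interpreter.** Form three unions, named Guard, Step and Leaf. Each node $v$ contributes the following alternatives.

| Rule of $v$ | Guard | Step | Leaf |
|---|---|---|---|
| input bit with test $\beta$ | | | $\mathrm{At}_v\Sigma^v\beta$ |
| $x\vee y$ | | $\mathrm{At}_v\Sigma^{v-x}$ and $\mathrm{At}_v\Sigma^{v-y}$ | |
| $\neg g\wedge x$ | $\mathrm{At}_v\Sigma^{v-g}$ | $\mathrm{At}_v\Sigma^{v-x}$ | |
| $x$ at the next site | | $\mathrm{At}_v\Sigma^v\mathrm{Enter}_x$ | |

For the constant true, take $\beta=\varepsilon$. Every alternative of Step consumes at least one letter. Define
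$$\Phi_0=\emptyset,\qquad \Phi_k=\big(\,(?!\ \mathrm{Guard}\ \Phi_{k-1})\ \mathrm{Step}\,\big)^*\ \mathrm{Leaf}.$$
The expression $\Phi_{k-1}$ occurs only once in $\Phi_k$, so $\Phi_L$ has polynomial size. The same economy underlies the classical reduction to quantified Boolean formulas [20]. Here the input position plays the role of the quantified variable.

The *rank* of a node is the largest number of guard edges on a path starting from it. It is less than $L$.

**Claim.** Suppose $v$ has rank less than $k$. Run at the address of $v$ at a site, $\Phi_k$ returns some position if and only if $v$ is true at that site. The runs of the displayed stars in $\Phi_1,\dots,\Phi_k$ correspond one-to-one to the node evaluations of the program.

We use induction on the program's evaluation tree. A run of the star at the address of $v$ does two things.

First, it returns this address to Leaf. Leaf succeeds exactly when $v$ is a true input node.

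Second, it runs the star's body. If $v$ is not a guard node, Guard returns nothing and the lookahead holds. If $v=\neg g\wedge x$, then Guard returns the address of $g$, once. Since $g$ has smaller rank, the lookahead holds exactly when $g$ is false. When the lookahead holds, Step returns the addresses of precisely the remaining operands that the program evaluates, and the star is run at each of them. These operands have rank at most that of $v$. This proves the claim.

Apart from the evaluations it calls, a node evaluation at $a_i$ costs $2^{\mathrm{poly}(m)}(a_{i+1}-a_i)$, by Lemma 7 and the bounds for Go and Enter. By Proposition 5 there are $2^{\mathrm{poly}(m)}$ evaluations at each site. Summing over the sites, evaluating an output node costs $2^{\mathrm{poly}(m)}n$.

**The first two blocks.** Let $[p]$ be the constant test saying that $p$ is final. Define
$$Z_p=(\mathrm{End}\wedge[p])\ \vee\ \bigvee_q\Big(\mathrm{Blk}_{pq}\wedge\big((\mathrm{Last}\wedge[q])\vee\langle\mathrm{Enter}_{\mathrm{out}_q}\Phi_L\rangle\big)\Big).$$
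At $a_1$, this test says that $w[a_1,n)$ is accepted from $p$. Its three cases are $a_1=n$, $a_2=n$ and $a_2<n$. Finally put
$$R=\Big((\mathrm{End}\wedge[0])\ \vee\ \bigvee_p\big(\mathrm{Blk}_{0p}\wedge\langle\mathrm{Next}\ Z_p\rangle\big)\Big)\ \Sigma^*.$$

Then $R$ is equivalent to $E$ and is constructed in polynomial time. It combines polynomially many tests, each of cost $2^{\mathrm{poly}(m)}(n+1)$, and runs the final $\Sigma^*$ from position $0$ at most once. ∎

To decide whether an input *contains* a match of $E$, apply the theorem to $\Sigma^*E\Sigma^*$ and anchor the result at the start.

## 6. Proof of Theorem 2

The proof combines three ideas. Expressions have small separators, as in Gruber and Holzer's lower bounds [21]. Such structure passes to minimal linear representations, as in Reutenauer's work on star height [22]. Finally, an averaging argument of the kind used for dimension expanders [23] shows that our representation has no such structure.

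### The language

Let $\Gamma=\{\mathtt r,\mathtt f,\mathtt t\}$. These letters act on a $k$-bit register, initially zero. The letter $\mathtt r$ rotates the register left by one place, $\mathtt f$ flips its first bit, and $\mathtt t$ tests that its first bit is $0$. Let $K\subseteq\Gamma^*$ consist of the words in which some test fails.

Put
$$O=(\mathtt f|\mathtt t)^*,\qquad X=\big(\mathtt t\mid\mathtt r(O\mathtt r)^{k-1}\big)^*,\qquad P_0=\varepsilon,\qquad P_{j+1}=\varepsilon\mid O\mathtt rP_j.$$
Then $K$ is described by
$$P_{k-1}\,X\mathtt fX\,(\mathtt fX\mathtt fX)^*\,\mathtt t\,\Gamma^*.$$
Indeed, $P_{k-1}$ brings a chosen bit to the front for the first time. The rest follows that bit through an odd number of flips and then a test. This expression has size $O(k)$. Let $E_k=(K\#)^*$.

Let $R$ be an equivalent classical expression without exponential backtracking. Let $s$ be its number of letter occurrences, and put $c=\log_2s$. We show that $c\ge2^k/(12k)$.

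### Step 1: a linear representation of $K$

Restrict the position automaton of $R$ to states on accepting paths. Let $\mu(\sigma)$ be the $0/1$ matrix of those $\sigma$-transitions that stay inside a strongly connected component. Extend $\mu$ to words by multiplication over the integers.

Every $\mu(v)$ is a $0/1$ matrix. Otherwise some state has two different cycles with the same label $y$. If $u$ leads to that state, then $uy^j$ has at least $2^j$ runs from the initial state. The input $uy^j\mathtt r$ is rejected, so the engine explores all these runs, whatever its priorities. That is exponential backtracking.

Polynomial ambiguity also excludes two such cycles. We make no other use of the hypothesis on $R$, so the proof covers the second assertion of the theorem too.

It follows that $S=\mu((K\#)^+)$ is a finite semigroup. It does not contain $0$. To see this, take $v\in(K\#)^+$ and an accepting run on a high power of $v$. The run reads some copy of $v$ inside a single component.

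Choose an idempotent $\eta$ in the minimal ideal of $S$. As in every finite semigroup, $\eta S\eta$ is then a group. Let $P$ be the sum of the matrices in this group. Then $P\ne0$ and $P\eta=P$.

* If $w\in K$, multiplication by $\eta\mu(w\#)\eta$ permutes the group. So $P\mu(w\#)\eta=P$.
* If $w\in\Gamma^*\setminus K$, then $\#w\#$ is not a factor of any accepted word, so $\mu(\#w\#)=0$. Since $\eta$ is the image of a word ending in $\#$, we get $P\mu(w\#)\eta=0$.

Select a nonzero entry of $P$ and rescale. This gives real vectors $\alpha,\beta$ with
$$\alpha\mu(w)\beta=1_K(w)\qquad(w\in\Gamma^*).$$
The matrices are block diagonal, so we may restrict them to the component $Q$ containing the selected entry. This component does not contain the initial state, which has no incoming transitions.

### Step 2: an ordering with cuts of small rank

List the letter occurrences of $R$ by a depth-first traversal that visits the child with more occurrences first. Whenever the path to an occurrence enters a second child, the number of occurrences at least halves. So every proper initial segment of the list is a union of the occurrence sets of at most $c$ subexpressions.

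A transition from inside a subexpression to outside it passes through that subexpression's exit. It exists exactly when its source can reach the exit and its target can follow the exit. For each letter, the matrix of these transitions therefore has rank at most one.

Hence, for every initial segment $Y$ of $Q$, the submatrix of $\mu(\sigma)$ with rows $Y$ and columns $Q\setminus Y$ has rank at most $c$.

Append one last coordinate, on which every letter acts as $1$. Replace $\alpha$ by $(\alpha,1)$ and $\beta$ by $(-\beta,1)^{\mathsf T}$. The rank bound persists, and now
$$\alpha\mu(w)\beta=1-1_K(w).$$
Let $U_j$ be the span of the first $j$ coordinate rows. For every letter $\sigma$, the vectors $x\in U_j$ with $x\mu(\sigma)\in U_j$ form a subspace of codimension at most $c$ in $U_j$.

### Step 3: an almost invariant subspace

Let $N=2^k$, and let $V=\mathbb R^N$ have an orthonormal basis of rows $\mathbf e_x$, for $x\in\{0,1\}^k$. Let $\rho(\mathtt r)$ and $\rho(\mathtt f)$ permute this basis as the letters act on the register. Let $\rho(\mathtt t)$ project onto the basis vectors whose first bit is $0$. Then
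$$\mathbf e_0\,\rho(w)\,\mathbf 1=1-1_K(w).$$

The rows $\mathbf e_0\rho(w)$ include all basis rows. The columns $\rho(w)\mathbf 1$ include all basis columns, because the word $\prod_{i=1}^k(\mathtt f^{x_i}\mathtt t\mathtt r)$ passes its tests only from register content $x$.

Let $\mathcal R$ be the span of the rows $\alpha\mu(w)$. The assignment $\alpha\mu(w)\mapsto\mathbf e_0\rho(w)$ extends to a linear surjection $\theta:\mathcal R\to V$. To check that it is well defined, multiply a linear relation among the $\alpha\mu(w)$ by $\mu(v)\beta$. The corresponding combination of the $\mathbf e_0\rho(w)$ annihilates every $\rho(v)\mathbf 1$, so it is zero. Clearly $\theta(x\mu(\sigma))=\theta(x)\rho(\sigma)$.

As $j$ grows, the dimension of $\theta(\mathcal R\cap U_j)$ rises from $0$ to $N$ in steps of at most one. Choose such a space $W$ of dimension $N/2$. For an operator $T$, put
$$\operatorname{def}(T)=\dim W-\dim\{x\in W:xT\in W\}.$$
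Step 2 gives $\operatorname{def}(\rho(\sigma))\le c$ for every $\sigma\in\Gamma$. Also
$$\operatorname{def}(TT')\le\operatorname{def}(T)+\operatorname{def}(T'),$$
since requiring both $xT\in W$ and $xTT'\in W$ imposes at most that many linear conditions on $x\in W$.

### Step 4: averaging

The matrix $Z=2\rho(\mathtt t)-I$ has the same defect as $\rho(\mathtt t)$. For $u,v\in\{0,1\}^k$, let
$$g_{u,v}=\prod_{i=1}^k Z^{v_i}\rho(\mathtt f)^{u_i}\rho(\mathtt r).$$
This matrix maps $\mathbf e_x$ to $(-1)^{v\cdot x}\mathbf e_{x\oplus u}$. It is orthogonal, and its defect is at most $3kc$.

Let $\Pi$ be the orthogonal projection onto $W$. For $g=g_{u,v}$, the matrix $g^{\mathsf T}\Pi g$ is the orthogonal projection onto $Wg$. Using an orthonormal basis of $W$ that extends one of $W\cap Wg$, we obtain
$$\operatorname{tr}(\Pi\,g^{\mathsf T}\Pi g)\ \ge\ \dim(W\cap Wg)\ \ge\ N/2-3kc.$$

Averaging $g^{\mathsf T}\Pi g$ over $v$ cancels its off-diagonal entries. Averaging over $u$ then makes its diagonal entries equal. The trace is $N/2$, so the average is $I/2$.

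The average of the left side above is therefore $N/4$. Hence $N/4\ge N/2-3kc$, that is, $c\ge2^k/(12k)$. ∎

## 7. Proof of Theorem 3

**Hardness.** We use expressions for invalid computations, as in [20]. Fix a deterministic polynomial-space machine for a PSPACE-complete language. Its computation on an input $x$ is an infinite word $z$ over a fixed alphabet $\Gamma$. This word lists configurations of a common polynomial length $p$, each starting with a separator, and repeats the halting configuration forever.

With the usual encoding, $z_0\cdots z_p$ is computable from $x$ in polynomial time. Moreover, $z_{i+p}=\varphi(z_{i-1},z_i,z_{i+1})$ for a fixed function $\varphi$ and all $i\ge1$. Define three star-free expressions of polynomial size:

* Init is the union of the words $z_0\cdots z_{j-1}\sigma$ with $j\le p$ and $\sigma\in\Gamma\setminus\{z_j\}$.
* Bad is the union of the expressions $\sigma_1\sigma_2\sigma_3\Gamma^{p-2}\sigma$ over $\Gamma$ with $\sigma\ne\varphi(\sigma_1,\sigma_2,\sigma_3)$.
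* Acc is the union of the letters containing the accepting state.

A word over $\Gamma$ is a prefix of $z$ exactly when none of its prefixes matches $\mathrm{Init}\mid\Gamma^*\mathrm{Bad}$. Add new letters $a,b$, put $\Sigma=\Gamma\cup\{a,b\}$, and take
$$E_x=(\mathrm{Init}\mid\Gamma^*\mathrm{Bad})\,\Sigma^*\ \Big|\ \Gamma^*\,\mathrm{Acc}\,(a|a)^*\,b,$$
with the usual left-to-right priorities.

The first alternative always takes linear time. Its first factor has linear total cost, and as soon as that factor matches, $\Sigma^*$ completes the match.

Suppose the machine rejects $x$. If the first alternative fails, the longest prefix of the input over $\Gamma$ is a prefix of $z$. It contains no accepting letter, so the second alternative also fails in linear time.

Suppose the machine accepts $x$. Let $u$ be a prefix of $z$ ending in an accepting letter. On $ua^j$ the first alternative fails, and the second takes at least $2^j$ steps.

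**Membership.** We make the ambiguity approach of [4, 24] space efficient. It suffices to treat pNFA. In the model of [1], a branch takes each $\varepsilon$-transition at most once between consecutive letters. So the search between two letters can be enumerated in polynomial space.

Let $T(v)$ be the set of states from which the matcher, started afresh, succeeds on $v$. The set $T(\sigma v)$ is computable in polynomial space from $\sigma$ and $T(v)$. So whether a given set has the form $T(v)$ is decidable in polynomial space.

Given $q$, $\sigma$ and $T(v)$, we can also enumerate the letter transitions that the matcher takes when started in $q$ on $\sigma v$. They come in priority order, up to and including the first one that enters $T(v)$.

Form a labelled multigraph on the pairs $(q,T(v))$. For each enumerated transition into a state $q'$, add an edge
$$(q,T(\sigma v))\xrightarrow{\sigma}(q',T(v)).$$
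Keep the vertices reachable from a pair whose first component is the initial state $q_0$. On input $w$, the matcher's arrivals at position $i$ correspond exactly to the paths labelled $w[0,i)$ from $(q_0,T(w))$ to a vertex with second component $T(w[i,n))$. The work per arrival is bounded independently of $w$.

If some vertex has two different cycles with the same label, pumping them gives exponential backtracking. Otherwise a path is determined by its label, its endpoints, and the edges and positions at which it changes strongly connected component. There are then only polynomially many arrivals.

The existence of two such cycles can be checked in nondeterministic polynomial space, by guessing them simultaneously. Savitch's theorem completes the proof. ∎

## 8. The dependence on the expression

The following observation explains why the factor in Theorem 1 is unlikely to become polynomial.

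**Proposition 8.** Suppose every classical expression has an equivalent expression with lookaheads, of size $\mathrm{poly}(m)$, that backtracking matches in time $\mathrm{poly}(m,n)$. Then directed reachability is decidable, with polynomial advice, simultaneously in polynomial time and $O(\log^2n)$ space.

*Proof.* For graphs on $\{1,\dots,h\}$, use letters $a_p,b_p$ and the expression
$$(b_1\Sigma^*a_1\mid\dots\mid b_h\Sigma^*a_h)^*.$$
Encode an edge $p\to q$ as $a_pb_q$, and let $u$ list all edges. The expression matches $b_su^ha_t$ exactly when $t$ is reachable from $s$, because the boundaries between iterations select the edges of a walk.

Take the rewritten expression as advice. A backtracking engine is a deterministic logarithmic-space machine with an auxiliary stack. By the theorems of Sudborough and Cook [25], such a machine running in polynomial time can be simulated in polynomial time and $O(\log^2n)$ space. ∎

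Whether directed reachability has an algorithm of this kind is a long-standing open problem.

Two questions remain. Can the factor in Theorem 1 be made quasi-polynomial in $m$? Can a polynomial-size rewriting also preserve capture groups?
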